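\documentclass[11pt,reqno]{amsart}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Z}{\mathbb{Z}}

\title{A sharp count in Mahler's theorem for binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(n)$ be the least $k$ for which the $k$-smooth part of $\binom nk$ exceeds $n^2$. An ineffective theorem of Mahler shows that $f(n)\to\infty$, and Erd\H{o}s asked how quickly. We prove that the total number of integers $n$, of any size, with $f(n)\le k$ is $e^{(1/2+o(1))k}$. Equivalently, the $j$th smallest value of $f$ is $(2+o(1))\log j$. The proof uses a form of Mahler's theorem in which the number of exceptional scales is nearly linear in the number of primes, which is optimal up to logarithms. We also determine part of the lower tail of $f(n)/\log n$ and show that its lower limit is at most $1$.
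\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a question of Erd\H{o}s \cite{Erd79} (see also \cite[Problem~\#684]{BloWeb}) on the small prime factors of binomial coefficients. Put
\[
u(n,k)=\prod_{p\le k}p^{v_p\left(\binom nk\right)},\qquad f(n)=\min\{0\le k\le n: u(n,k)>n^2\},
\]
with $\min\varnothing=\infty$. Mahler \cite{Mah61} proved that $u(n,k)\le n^{1+\varepsilon}$ for $n>n_0(k,\varepsilon)$, so $f(n)\to\infty$. His proof gives no value for $n_0$, and hence no rate of growth.

Recent work treats the large and the typical values of $f$. Alexeev, Putterman, Sawhney, Sellke, and Valiant \cite{APSSV} proved that $f(n)\ll(\log n)^2$ for large $n$, and that $f(n)\gg\log n$ infinitely often. Bae \cite{Bae} improved the second bound by a factor of $\log\log n/\log\log\log n$. Li \cite{Li} showed that $f(n)\sim\frac{2}{1-\gamma}\log n$ on a set of density one. We study the small values, which govern the rate in Mahler's theorem.

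Section 2 contains the main result,
\[
\#\{n\ge1:f(n)\le k\}=e^{(1/2+o(1))k}.
\]
No restriction is placed on the size of $n$, and the error term is effective. It follows that if the values of $f$ are listed with multiplicity as $f^*(1)\le f^*(2)\le\cdots$, then
\[
f^*(j)=(2+o(1))\log j.
\]
This determines the growth of $f$ asymptotically, up to the order in which its values occur.

Section 3 supplies the Diophantine input. For any set of $s$ primes and bounded shifts, we show that the exceptions to Mahler's theorem lie in $O(s(\log s)^2)$ intervals of the form $[X,X^2)$. Examples show that $\gg s$ intervals can be needed.

Section 4 compares $f(n)$ with $\log n$. For $3/2\le\mu\le2$, we show that $x^{\mu-1+o(1)}$ integers $n\le x$ satisfy $f(n)\le\mu\log n$. The lower bound holds for all $1<\mu\le2$, so $\liminf f(n)/\log n\le1$.

\subsection*{Comment on the scope of the results}
We count the integers with $f(n)\le k$ but do not bound the largest of them. An explicit lower bound tending to infinity for every individual $f(n)$ therefore remains open. We also do not improve the upper bound of \cite{APSSV}.

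\section{Counting integers with a small threshold}
The exponent $2$ plays no special role. For $A>1$, let $f_A(n)$ be the least $0\le k\le n$ with $u(n,k)>n^A$, so that $f=f_2$. Implied constants may depend on $A$.

Here is the idea of the upper bound. If $f_A(n)\le k$, then $n$ has a residue in $[0,k)$ modulo a power of each prime $p\le k$, and these powers have product greater than $n^A$. There are $k^{\pi(k)}=e^{(1+o(1))k}$ possible lists of residues. However, a proportion of about $1/A$ of the prime powers, namely the largest ones, already have product greater than $n$. Their residues identify $n$ once its approximate size is known, and Roth's method shows that few sizes occur. The matching lower bound comes from the pigeonhole principle.

\begin{theorem}\label{thm:count}
Fix $A>1$. For all sufficiently large $k$,
\[
\#\{n\ge1:f_A(n)\le k\}=\exp\left(\frac kA+O\Big(\frac{k\log\log k}{\log k}\Big)\right).
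\]
All constants are effectively computable.
\end{theorem}

We write $n\bmod q$ for the residue in $[0,q)$, and use Legendre's formula in the form
\begin{equation}\label{eq:legendre}
v_p\left(\binom nj\right)=\sum_{t\ge1}\one_{\,n\bmod p^t\,<\,j\bmod p^t}\qquad(0\le j\le n).
\end{equation}
The first lemma is standard.

\begin{lemma}\label{lem:residues}
If $f_A(n)\le k$, then for the primes $p\le k$ there are integers $e_p\ge0$ and $0\le a_p<k$ such that
\begin{equation}\label{eq:exceptional}
p^{e_p}\mid n-a_p\quad\text{for each }p,\qquad\text{and}\qquad\prod_p p^{e_p}>n^A.
\end{equation}
\end{lemma}

\begin{proof}
Let $j=f_A(n)$ and $e_p=v_p(u(n,j))$. If $e_p=0$, take $a_p=0$. Otherwise some $t\ge e_p$ contributes to \eqref{eq:legendre}, and we take $a_p=n\bmod p^t$, which is less than $j$.
\end{proof}

The second lemma constructs integers for which $u(n,j)$ is large. It is an application of Dirichlet's box principle, which Bae \cite{Bae} used for the opposite purpose of making $u(n,j)$ small. The parameter $z$ is needed only in Section 4.

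\begin{lemma}\label{lem:construct}
Let $k$ be sufficiently large, $0\le z\le k$, and $X\ge1$. There are at least
\[
X\exp\left(-z-O\Big(\frac{k\log\log k}{\log k}\Big)\right)-k
\]
integers $n\in[k,X+k]$ such that, for every $0\le j\le k$,
\begin{equation}\label{eq:large-u}
\log u(n,j)\ge j+\min(j,z)-O(k/\log k).
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\lceil k/(\log k)^2\rceil$. Let $q_p=p^2$ for $p\le z$ and $q_p=p$ for $z<p\le k$. Give each integer $m\in[0,X]$ the label
\[
\big(\lfloor(m\bmod q_p)/h\rfloor\big)_{p\le k}.
\]
By the prime number theorem, the number of labels is at most
\[
\lceil k/h\rceil^{\pi(k)}\prod_{p\le z}p=\exp\left(z+O\Big(\frac{k\log\log k}{\log k}\Big)\right).
\]
Choose a most frequent label, and let $m_0$ be the least integer with that label. For each $m$ with the same label, $n=m-m_0+h$ lies in $[h,X+h]$ and satisfies
\[
n\bmod q_p<2h\qquad(p\le k).
\]
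Discard the fewer than $k$ values with $n<k$.

The bound \eqref{eq:large-u} is trivial for $j\le2h$, so let $2h<j\le k$. The primes $p$ with $j\bmod p<2h$ divide $j(j-1)\cdots(j-2h+1)$. The sum of their logarithms is therefore at most $2h\log k=O(k/\log k)$.

Every other prime $p\le j$ satisfies $n\bmod p<2h\le j\bmod p$, so the term $t=1$ contributes to \eqref{eq:legendre}. Such a prime exceeds $2h$, so $p^2>k$. If also $p\le z$, then $n\bmod p^2<2h<j=j\bmod p^2$, and the term $t=2$ contributes too. Summing over these primes gives \eqref{eq:large-u}.
\end{proof}

Divide the integers $n\ge2$ into the \emph{blocks}
\[
I_\ell=\big[2^{2^\ell},\,2^{2^{\ell+1}}\big)\qquad(\ell\ge0).
\]
Lemma~\ref{lem:residues} and Theorem~\ref{thm:scales} below, applied with $s=\pi(k)$ and $H=k$, give the following.

\begin{lemma}\label{lem:blocks}
For $k\ge3$, only $O(k\log k)$ blocks contain an integer $n$ with $f_A(n)\le k$.
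\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For the lower bound, apply Lemma~\ref{lem:construct} with $z=0$ and $X=\exp(k/A-Ck/\log k)$. If $C$ is a large enough constant, then each resulting $n$ has $u(n,k)>(X+k)^A\ge n^A$.

For the upper bound, put $s=\pi(k)$ and $\delta=1/\log k$. By Lemma~\ref{lem:blocks}, the integers to be counted lie in $O(k(\log k)^2)$ intervals $[X,X^{1+\delta})$ with $X\ge2$. It suffices to prove the bound in one such interval, uniformly in $X$. Set
\[
r=\lceil(1+3\delta)s/A\rceil,\qquad B=\lceil s/\delta\rceil,\qquad Z=\lceil(1+\delta)B\rceil.
\]
For large $k$ we have $r\le s$.

Suppose that $n\in[X,X^{1+\delta})$ and $f_A(n)\le k$. Take $e_p,a_p$ from Lemma~\ref{lem:residues}, and let $T$ consist of $r$ primes for which $p^{e_p}$ is largest. Then
\[
\sum_{p\in T}e_p\log p\ge\frac rs\,A\log n\ge(1+3\delta)\log X,
\]
and hence
\[
\sum_{p\in T}\left\lfloor\frac{Be_p\log p}{\log X}\right\rfloor\ge(1+3\delta)B-s\ge(1+2\delta)B\ge Z.
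\]
We may therefore choose nonnegative integers $(z_p)_{p\le k}$, vanishing outside $T$, with
\[
\sum_pz_p=Z\qquad\text{and}\qquad p^{e_p}\ge X^{z_p/B}.
\]
The \emph{record} of $n$ consists of the vector $(z_p)$ and the numbers $a_p$ for those $p$ with $z_p>0$.

If $n$ and $n'$ have the same record, then $n-n'$ is divisible by
\[
\prod_{z_p>0}p^{\min(e_p,e_p')}\ge X^{Z/B}\ge X^{1+\delta},
\]
where $e_p'$ are the exponents belonging to $n'$. Thus $n=n'$. Finally, $Z/s=O(\log k)$ and $s\log k=k+O(k/\log k)$, so the number of records is at most
\[
\binom{Z+s}{s}k^r\le\exp\big(r\log k+O(s\log\log k)\big)=\exp\left(\frac kA+O\Big(\frac{k\log\log k}{\log k}\Big)\right).\qedhere
\]
\end{proof}

The integers used for the lower bound are at most $e^{k/A}$. Consequently, for each fixed $0<\lambda\le2$,
\[
\#\{n\le x:f(n)\le\lambda\log x\}=x^{\lambda/2+o(1)}.
\]

\section{Exceptional scales in Mahler's theorem}
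Mahler's theorem follows from Ridout's $p$-adic version \cite{Rid58} of Roth's theorem. Since Davenport and Roth \cite{DR55}, it has been known that this method can bound the number of solutions, although not their size. Evertse and Ferretti \cite{EF13} prove general results which confine the heights of solutions to a few intervals. The usual treatment of several primes begins by sorting the solutions according to the proportion contributed by each prime. The number of classes is exponential in the number of primes.

We omit this step. Different solutions may use different primes and different residues, and the auxiliary polynomial is adapted to all of them at once. The gain is linear in the number $m$ of solutions. By the Cauchy--Schwarz inequality, the total loss over $s$ primes is $O(\sqrt{ms\log s})$. The probabilistic view of the vanishing conditions follows Faltings and W\"ustholz \cite{FW94}, and letting the residues vary is in the spirit of Vojta's theorem with moving targets \cite{Voj96}.

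\begin{theorem}\label{thm:scales}
Fix $A>1$. Let $S$ be a set of $s\ge2$ primes and let $H\ge3$. Call $n\ge2$ \emph{exceptional} if there are integers $e_p\ge0$ and $|a_p|\le H$, for $p\in S$, satisfying \eqref{eq:exceptional}. Then the number of blocks containing an exceptional integer is
\[
O\big(s(\log s)^2+\log\log H\big).
\]
The implied constant is effective and depends only on $A$.
\end{theorem}

For $b\in\Z_{\ge0}^m$, write $\partial_b=\prod_j\frac1{b_j!}(\partial/\partial x_j)^{b_j}$. Let $\|P\|_1$ be the sum of the absolute values of the coefficients of $P$. We use Evertse's sharpening of Roth's lemma. The statement below follows from \cite[Theorem~3]{Eve95} by taking $\varepsilon=1$ and rational integer points.

\begin{theorem}[Evertse]\label{thm:roth}
Let $m\ge2$, and let $d_1,\ldots,d_m$ be positive integers with $d_j\ge2m^3d_{j+1}$ for $j<m$. Let $P\in\Z[x_1,\ldots,x_m]$ be nonzero and of degree at most $d_j$ in $x_j$. Suppose that the positive integers $n_1,\ldots,n_m$ satisfy
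\[
d_j\log n_j>(3m^3)^m\big(d_1+\cdots+d_m+\log\|P\|_1\big)\qquad(1\le j\le m).
\]
Then $\partial_bP(n_1,\ldots,n_m)\ne0$ for some $b$ with $\sum_jb_j/d_j\le1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Let $m=\lceil Cs\log s\rceil$, where $C$ is sufficiently large in terms of $A$. If the number of blocks in question exceeds a suitable absolute multiple of $m\log m+\log\log H$, then there are exceptional integers $n_1,\ldots,n_m$ with
\begin{equation}\label{eq:separated}
\log n_1\ge20(3m^3)^m\log H,\qquad\log n_{j+1}\ge4m^3\log n_j.
\end{equation}
We show that this is impossible.

Let $e_{p,j}$ and $a_{p,j}$ be the integers belonging to $n_j$. Choose real weights $w_{p,j}\ge0$ with
\begin{equation}\label{eq:weights}
w_{p,j}\log n_j\le e_{p,j}\log p,\qquad\sum_{p\in S}w_{p,j}=A\qquad(1\le j\le m).
\end{equation}
Put $d_j=\lfloor D/\log n_j\rfloor$, where $D$ is so large that
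\begin{equation}\label{eq:degrees}
(1-1/m)D\le d_j\log n_j\le D\qquad(1\le j\le m).
\end{equation}
Then $d_j\ge2m^3d_{j+1}$ by \eqref{eq:separated}. Moreover $d=d_1+\cdots+d_m$ is at most $2d_1$, so
\begin{equation}\label{eq:small-height}
d\log H\le\frac{D}{10(3m^3)^m}.
\end{equation}

We now construct the auxiliary polynomial. Let $\Omega=\prod_j\{0,\ldots,d_j\}$ and $\lambda=\sqrt{\log(2s+2)}$. For $i\in\Omega$ and $p\in S$, define
\begin{align*}
L_\infty(i)&=\sum_j\frac{i_j}{d_j},&t_\infty&=\frac m2+\lambda\sqrt m,\\
L_p(i)&=\sum_jw_{p,j}\frac{i_j}{d_j},&t_p&=\frac12\sum_jw_{p,j}-\lambda\Big(\sum_jw_{p,j}^2\Big)^{1/2}.
\end{align*}
For uniformly random $i\in\Omega$, the variables $i_j/d_j$ are independent, lie in $[0,1]$, and have mean $1/2$. By Hoeffding's inequality \cite{Hoe63}, each of the $s+1$ events $L_\infty(i)>t_\infty$ and $L_p(i)<t_p$ has probability at most $e^{-2\lambda^2}\le1/(2s+2)$. If all the weights at $p$ vanish, the corresponding event is empty.

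Write $\mathbf a_p=(a_{p,1},\ldots,a_{p,m})$. We require $P=\sum_{i\in\Omega}c_ix^i$ to satisfy
\begin{equation}\label{eq:vanishing}
c_i=0\ \text{ if }L_\infty(i)>t_\infty,\qquad\partial_iP(\mathbf a_p)=0\ \text{ if }L_p(i)<t_p.
\end{equation}
These are at most $|\Omega|/2$ linear equations in $|\Omega|\le2^d$ unknowns, with integer coefficients of size at most $(2H)^d$. Siegel's lemma \cite[Lemma~2.9.1]{BG06} gives a nonzero integer solution with $|c_i|\le|\Omega|(2H)^d$. Thus $\|P\|_1\le(8H)^d$.

Since $d+\log\|P\|_1\le4d\log H$, the bounds \eqref{eq:degrees} and \eqref{eq:small-height} allow us to apply Theorem~\ref{thm:roth}. We obtain $b\in\Omega$ with $L_\infty(b)\le1$ for which
\[
Q=\partial_bP(n_1,\ldots,n_m)
\]
is a nonzero integer. If $c_i\ne0$, then $\sum_ji_j\log n_j\le DL_\infty(i)\le Dt_\infty$. Together with \eqref{eq:small-height}, this gives
\begin{equation}\label{eq:Q-upper}
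\log|Q|\le\log\big(2^d\|P\|_1\big)+Dt_\infty\le D\Big(\frac m2+\lambda\sqrt m+1\Big).
\end{equation}

For a lower bound, fix $p\in S$ and expand about $\mathbf a_p$:
\[
Q=\sum_{i\ge b}\partial_iP(\mathbf a_p)\prod_j\binom{i_j}{b_j}(n_j-a_{p,j})^{i_j-b_j}.
\]
By \eqref{eq:vanishing}, only terms with $L_p(i)\ge t_p$ occur. By \eqref{eq:weights} and \eqref{eq:degrees}, each of them is divisible by a power of $p$ whose logarithm is
\[
\sum_j(i_j-b_j)e_{p,j}\log p\ge(1-1/m)D\big(L_p(i)-L_p(b)\big).
\]
Hence $v_p(Q)\log p\ge(1-1/m)D\,(t_p-L_p(b))$.

We sum this over $p\in S$. We have $\sum_pL_p(b)=AL_\infty(b)\le A$, and by the Cauchy--Schwarz inequality,
\[
\sum_{p\in S}\Big(\sum_jw_{p,j}^2\Big)^{1/2}\le\Big(s\sum_j\sum_{p\in S}w_{p,j}^2\Big)^{1/2}\le A\sqrt{sm}.
\]
Therefore
\[
\log|Q|\ge(1-1/m)D\Big(\frac{Am}2-A\lambda\sqrt{sm}-A\Big).
\]
Comparison with \eqref{eq:Q-upper} yields
\[
\frac{A-1}2\,m\le2A\lambda\sqrt{sm}+3A.
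\]
As $\lambda^2\le3\log s$, this is false when $C$ is large enough.
\end{proof}

The dependence on $s$ is optimal apart from the factor $(\log s)^2$. Let $t=\lceil A\rceil+1$. By Brun's sieve, there are infinitely many $n$ for which $n(n+1)\cdots(n+t)$ has $O(1)$ prime factors. For large $s$, choose $\gg s$ large integers of this kind in distinct blocks, and let $S$ contain all the primes which occur. Since $\operatorname{lcm}(n,\ldots,n+t)\gg n^{t+1}$, each chosen integer is exceptional with $H=t$.

Lemma~\ref{lem:blocks} also gives a pointwise bound on most blocks. For all but $O(L/\log L)$ indices $\ell\le L$, \emph{every} $n\in I_\ell$ satisfies $f(n)>L/(\log L)^2$. On these blocks, $f(n)\ge(\log\log n)^{1-o(1)}$.

\section{Thresholds below the typical size}
By Li's theorem \cite{Li}, the ratio $f(n)/\log n$ is usually close to $2/(1-\gamma)\approx4.73$. The product of the primes up to $k$ is $e^{(1+o(1))k}$, so a ratio bounded away from $2$ from below requires many repeated prime factors. We show that repeated factors can bring the ratio arbitrarily close to $1$, and we find their exact cost down to the ratio $3/2$.

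\begin{theorem}\label{thm:tail}
Fix $1<\mu\le2$. As $x\to\infty$,
\[
x^{\mu-1-o(1)}\le\#\{n\le x:f(n)\le\mu\log n\}\le x^{\max(\mu-1,\,1/2)+o(1)}.
\]
In particular, $\liminf_{n\to\infty}f(n)/\log n\le1$.
\end{theorem}

\begin{proof}
Put $L=\log x$ and $k=\lfloor\mu L\rfloor$.

For the lower bound, fix $0<\eta<\mu-1$ and apply Lemma~\ref{lem:construct} with $z=(2-\mu+\eta)L$ and $X=x-k$. This gives at least $x^{\mu-1-\eta-o(1)}$ integers $n\le x$. All but a negligible proportion of them exceed $x^c$, where $c=(\mu-1-\eta)/2$. For such an $n$, let $j=\lfloor\mu\log n\rfloor\le k$. Then
\[
2j\ge2\log n+2(\mu-1)cL-2,\qquad j+z\ge2\log n+\eta L-1.
\]
The error term in \eqref{eq:large-u} is $o(L)$, so $u(n,j)>n^2$. Letting $\eta\to0$ proves the lower bound.

The upper bound is trivial for $\mu=2$, so assume that $\mu<2$ and fix $0<\kappa<\min(2-\mu,1/2)$. By dyadic summation, it suffices to show that at most $x^{1-\kappa+o(1)}$ integers $n\in(x/2,x]$ have $f(n)\le k$. For such an $n$, take $e_p,a_p$ from Lemma~\ref{lem:residues}. Then
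\[
\prod_{p\le k}p^{\max(e_p-1,0)}\ge n^2\prod_{p\le k}p^{-1}=x^{2-\mu+o(1)}.
\]
The left side is $k$-smooth, so it has a divisor $d$ with $x^\kappa\le d\le kx^\kappa$. For each prime $p\mid d$, we have $n\equiv a_p\pmod{p^{v_p(d)+1}}$.

The product of these moduli is $d\prod_{p\mid d}p\le d^2\le x$, and each $a_p$ has at most $k$ possible values. Thus the number of $n$ giving rise to a fixed $d$ is at most
\[
\frac{2x}{d}\prod_{p\mid d}\frac kp\le2x^{1-\kappa}\prod_{p\le k}\frac kp=x^{1-\kappa+o(1)}.
\]
Finally, $d$ is a product of $O(k)$ primes not exceeding $k$, counted with multiplicity. The number of choices for $d$ is therefore at most
\[
\binom{O(k)+\pi(k)}{\pi(k)}=x^{o(1)}.\qedhere
\]
\end{proof}

We expect that the lower bound in Theorem~\ref{thm:tail} is sharp for all $1<\mu\le2$, and that $\liminf f(n)/\log n=1$. We have not proved either statement.

\end{document}
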